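\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cW{{\cal W}}
\def\uone{{\rm U(1)}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\aone}{a_{[1]}}
\newcommand{\atwo}{a_{[2]}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of unitarity for the vacuum representation of the $\cW_3$-algebra with $c\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carpi, Tanimoto and Weiner that the vacuum representation of the $\cW_3$-algebra is unitary for every central charge $c\geq 2$. In a vertex operator algebra, the invariant product of $e^{L_1}u$ and $e^{L_1}v$ is a two-point function which does not involve the conformal vector. We compute this function once in the $\cW_3$-algebra and once in the Fock space of two currents containing it, and positivity follows. No auxiliary module, limit or determinant is needed, and the invariant scalar product is obtained in closed form.
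\end{abstract}

\section{Introduction}
Zamolodchikov's $\cW_3$-algebra \cite{Zam85} extends the Virasoro algebra by a field of weight $3$. Fateev and Zamolodchikov \cite{FZ87} realized it, for every central charge $c\geq 2$, on the Fock space of two $\uone$-currents. That space has a natural scalar product, but for $c>2$ the product is not invariant for the $\cW_3$-algebra. Unitarity of the vacuum representation therefore needs a further argument, and we know of two.

The first is the original one of Carpi, Tanimoto and Weiner \cite{CTW23}. Building on work of Buchholz and Schulz-Mirbach \cite{BS90} and of Weiner \cite{Wei08} on the Virasoro algebra, they add to one current a function with a pole on the unit circle. The resulting fields are symmetric away from the pole. An induction over pairs of monomials then shows that they are symmetric without restriction on the subspace generated by the vacuum.

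The second, and the simplest we are aware of, is due to Kac, M\"oseneder Frajria and Papi \cite{KMP26}. They prove that a vertex operator algebra (VOA) with an invariant Hermitian form is unitary if it has a nonzero unitary positive energy module, and they apply this to principal $\cW$-algebras. Given the free field realization and the invariant form, their argument has three steps. A Fock module with imaginary momentum is shown to be unitary. The sign of $(a,a)$ for a quasi-primary vector $a$ is read off from the growth of $\|a_{-n}m\|^2$ as $n\to\infty$, where $m$ lies in that module. Finally, an orthogonal decomposition into $\mathfrak{sl}_2$-modules extends positivity to all vectors.

We start from the same two standard ingredients and replace these three steps by one identity. Let $\varepsilon$ denote the coefficient of the vacuum vector, and let $g$ be the PCT operator multiplied by $(-1)^{L_0}$. The definition of an invariant form gives at once
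\[
 (e^{L_1}u,\,e^{L_1}v)=\varepsilon\big(Y(gu,1)v\big).
\]
The right-hand side depends on the conformal vector only through the grading. The conformal vector of Fateev and Zamolodchikov and the canonical one of the Fock space define the same grading, so the identity for the first and the identity for the second have the same right-hand side. For the second, the left-hand side is positive when $u=v\neq0$. This is the whole argument.

The identity has a familiar geometric meaning. The operator $e^{L_1}$ implements the map $z\mapsto z/(1-z)$, which takes the line $\operatorname{Re}z=\frac12$ to the unit circle, so unitarity is being traded for reflection positivity across a line. Changes of coordinates of this kind appear for instance in \cite[Section 3.3]{AMT24} and \cite[Section 5.2]{Gui23}, and the idea that the free field stress-energy tensor behaves better on the line than on the circle goes back to \cite{BS90}. For quasi-primary $u=v$ the identity is the standard formula recalled in \cite[Theorem 2.1(3)]{KMP26}. What we have not found in the literature is its use for two different conformal vectors at once.

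Section \ref{preliminaries} fixes notation and recalls invariant forms. Section \ref{unitarity} contains the proof of the main result, Theorem \ref{th:main}, followed by an explicit formula for the scalar product. Section \ref{outlook} comments on the scope of the method. Apart from textbook facts on vertex algebras, we quote two results: the existence of an invariant form (Theorem \ref{th:li}) and the free field realization (Theorem \ref{th:fz}). Neither says anything about positivity.

\section{Preliminaries}\label{preliminaries}

\subsection{The \texorpdfstring{$\cW_3$}{W3}-algebra and its vacuum representation}
Let $c\in\RR$, $c\neq-\frac{22}5$, and put $b^2=\frac{16}{22+5c}$. A {\bf representation} of the $\cW_3$-algebra with central charge $c$ is a complex vector space with operators $L_n,W_n$ $(n\in\ZZ)$ which annihilate any given vector for large $n$ and satisfy
\begin{align}
 [L_m,L_n]&=(m-n)L_{m+n}+\tfrac{c}{12}m(m^2-1)\delta_{m+n,0},\nonumber\\
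 [L_m,W_n]&=(2m-n)W_{m+n},\nonumber\\
 [W_m,W_n]&=\tfrac{c}{360}m(m^2-1)(m^2-4)\delta_{m+n,0}+b^2(m-n)\Lambda_{m+n}\nonumber\\
 &\qquad+\tfrac1{30}(m-n)(2m^2-mn+2n^2-8)L_{m+n},\label{eq:comm}
\end{align}
where $\Lambda_n=\sum_{k\leq-2}L_kL_{n-k}+\sum_{k>-2}L_{n-k}L_k-\frac3{10}(n+2)(n+3)L_n$. It is {\bf unitary} if it has a scalar product, i.e.\ a positive definite Hermitian form, for which $L_n^\dagger=L_{-n}$ and $W_n^\dagger=W_{-n}$ for all $n$. Our Hermitian forms are antilinear in the first argument.

A {\bf vacuum vector} is a vector $\Omega\neq0$ with $L_n\Omega=W_n\Omega=0$ for all $n\geq0$, that is, a lowest weight vector with weights $h=w=0$. The {\bf vacuum representation} is the irreducible representation containing such a vector. We include a proof of the following well-known lemma; the degree used in it comes from \cite{BMP96} and is also used in \cite{CTW23}.

\begin{lemma}\label{lm:span}
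Let $V$ be a representation generated by a vacuum vector $\Omega$. Then $V=\bigoplus_{n\geq0}V_n$, where $V_n=\ker(L_0-n)$, and
\[
 V_0=\CC\Omega,\qquad V_1=\CC L_{-1}\Omega+\CC W_{-1}\Omega .
\]
For each $c$, the vacuum representation is unique up to isomorphism.
\end{lemma}
\begin{proof}
Give each $L_n$ degree $2$ and each $W_n$ degree $3$, and consider words in these operators applied to $\Omega$. By \eqref{eq:comm}, exchanging two adjacent letters changes such a vector by a finite combination of words of smaller degree applied to $\Omega$. A letter with index $n\geq0$ can thus be moved to the right end, where it gives zero. By induction on the degree, $V$ is spanned by words with only negative indices applied to $\Omega$. As $L_{-n}$ and $W_{-n}$ raise the eigenvalue of $L_0$ by $n$, the first claim follows.

Every proper subrepresentation is graded and misses $\Omega$, so it lies in $\bigoplus_{n>0}V_n$. Hence $V$ has only one irreducible quotient. Two irreducible representations with vacuum vectors $\Omega,\Omega'$ are both quotients of the representation generated by $\Omega\oplus\Omega'$, so they are isomorphic.
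\end{proof}

\subsection{Vertex operator algebras and invariant forms}
See \cite{Kac98,LL04} for the basic theory. By a {\bf VOA} we mean a vertex algebra $V$ with vacuum $\Omega$ and conformal vector $\nu$, with $Y(\nu,z)=\sum_nL_nz^{-n-2}$, such that $V=\bigoplus_{n\geq0}V_n$, the eigenspaces $V_n=\ker(L_0-n)$ are finite dimensional and $V_0=\CC\Omega$. Recall that $L_{-1}$ is the translation operator, so that
\begin{equation}\label{eq:creation}
 Y(u,z)\Omega=e^{zL_{-1}}u\qquad(u\in V).
\end{equation}
Since $L_1$ lowers the weight, $e^{L_1}$ is a well-defined bijection of $V$ with inverse $e^{-L_1}$.

Let $\varepsilon:V\to\CC$ be the linear functional which equals $1$ on $\Omega$ and vanishes on $V_n$ for $n>0$. If $u\in V_m$ and $v\in V_n$, then $\varepsilon(Y(u,z)v)$ is a multiple of $z^{-m-n}$. So for arbitrary $u,v$ it is a Laurent polynomial, and we write $\varepsilon(Y(u,1)v)$ for its value at $z=1$.

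An {\bf involution} (or PCT operator) of $V$ is an antilinear vertex algebra automorphism $\theta$ with $\theta^2=1$ and $\theta\nu=\nu$. We put $g:=(-1)^{L_0}\theta$, so that $g^2=1$. A Hermitian form on $V$ is {\bf invariant} if $(\Omega,\Omega)=1$ and
\begin{equation}\label{eq:inv}
 \big(u,\,Y(a,z)v\big)=\big(Y(e^{zL_1}z^{-2L_0}ga,\,z^{-1})u,\,v\big)\qquad(a,u,v\in V),
\end{equation}
where the formal variable $z$ is treated as real. The VOA is {\bf unitary} if it has a positive definite invariant form \cite{FHL93,DL14,CKLW18}.

If $a\in V_d$ and $Y(a,z)=\sum_na_nz^{-n-d}$, comparing coefficients in \eqref{eq:inv} shows that
\begin{equation}\label{eq:adj}
 L_1a=0\ \text{ and }\ ga=a\qquad\Longrightarrow\qquad a_n^\dagger=a_{-n}\ \text{ for all }n.
\end{equation}
This applies to $a=\nu$, because $L_1\nu=L_1L_{-2}\Omega=3L_{-1}\Omega=0$. Thus $L_n^\dagger=L_{-n}$ for any invariant form. In particular the spaces $V_n$ are mutually orthogonal and $(\Omega,v)=\varepsilon(v)$.

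The next result is Li's theorem \cite[Theorem 3.1]{Li94}, in its Hermitian version.

\begin{theorem}[{\cite[Theorem 4.3 and Remark 4.4]{KMP22}}]\label{th:li}
A VOA with an involution and with $L_1V_1=0$ has an invariant Hermitian form.
\end{theorem}

\subsection{Two \texorpdfstring{$\uone$}{U(1)}-currents}\label{u1}
Let $F=\CC[x_1,y_1,x_2,y_2,\dots]$ and $\Omega=1$. Define the currents $a_{[j]}(z)=\sum_na_{[j],n}z^{-n-1}$ on $F$ by $a_{[j],0}=0$ and
\[
 a_{[1],-n}=x_n,\quad a_{[1],n}=n\frac{\partial}{\partial x_n},\qquad
 a_{[2],-n}=y_n,\quad a_{[2],n}=n\frac{\partial}{\partial y_n}\qquad(n>0).
\]
They generate the Heisenberg VOA structure on $F$. The field of a monomial is the normally ordered product of the fields $\partial_z^{n-1}\aone(z)/(n-1)!$ for its factors $x_n$ and $\partial_z^{n-1}\atwo(z)/(n-1)!$ for its factors $y_n$. The canonical conformal vector is $\frac12(x_1^2+y_1^2)$. We denote its Virasoro modes by $K_n$; the operator $K_0$ gives $x_n$ and $y_n$ weight $n$.

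Let $\theta$ be the antilinear ring automorphism of $F$ with $\theta x_n=-x_n$ and $\theta y_n=-y_n$. It satisfies $\theta a_{[j],n}\theta=-a_{[j],n}$ and is an involution of this VOA. As $K_1x_1=K_1y_1=0$, Theorem \ref{th:li} provides an invariant form $\<\cdot,\cdot\>$. Since $gx_1=x_1$ and $gy_1=y_1$, \eqref{eq:adj} gives $a_{[j],n}^\dagger=a_{[j],-n}$. Hence $\<\cdot,\cdot\>$ is the usual Fock scalar product, in which the monomials are orthogonal and have positive norm. So $F$ is unitary.

\section{Unitarity of the vacuum representation}\label{unitarity}

\subsection{The free field realization}
Fix $c\geq2$, and choose \emph{real} numbers $\kappa,b$ with $c=2+12\kappa^2$ and $b^2=\frac{16}{22+5c}$. Define $\nu\in F_2$ and $\omega\in F_3$ by
\begin{align}
 \nu&=\tfrac12(x_1^2+y_1^2)+i\kappa x_2,\label{eq:nu}\\
 \omega&=\tfrac{b}{6\sqrt2}\left(2y_1^3-6x_1^2y_1-3i\kappa\,x_2y_1-9i\kappa\,x_1y_2+6\kappa^2y_3\right).\label{eq:omega}
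\end{align}
Their fields $Y(\nu,z)=\sum_nL_nz^{-n-2}$ and $Y(\omega,z)=\sum_nW_nz^{-n-3}$ are
\begin{align*}
 Y(\nu,z)&=\tfrac12\no{\aone^2}+\tfrac12\no{\atwo^2}+i\kappa\,\partial\aone,\\
 Y(\omega,z)&=\tfrac{b}{6\sqrt2}\left(2\no{\atwo^3}-6\no{\aone^2}\atwo-3i\kappa(\partial\aone)\atwo-9i\kappa\,\aone\partial\atwo+3\kappa^2\partial^2\atwo\right).
\end{align*}
These are the fields of Fateev and Zamolodchikov, normalized as in \cite[Section 3.1]{CTW23} with $\sqrt2\alpha_0=i\kappa$.

\begin{theorem}[\cite{FZ87}]\label{th:fz}
The operators $L_n,W_n$ on $F$ satisfy \eqref{eq:comm} with central charge $c$.
\end{theorem}

We need two properties which can be read off from the formulas. First, we have $L_n=K_n-i\kappa(n+1)a_{[1],n}$, and therefore
\begin{equation}\label{eq:same}
 L_{-1}=K_{-1},\qquad L_0=K_0.
\end{equation}
Second, in \eqref{eq:nu} the monomials with an even number of factors have real coefficients and those with an odd number have imaginary ones, while in \eqref{eq:omega} the opposite holds. Thus
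\begin{equation}\label{eq:real}
 \theta\nu=\nu,\qquad\theta\omega=-\omega .
\end{equation}
This is where the assumption $c\geq2$ is used.

\subsection{Changing the conformal vector}

\begin{lemma}\label{lm:key}
In a VOA with an involution and an invariant Hermitian form,
\[
 (e^{L_1}u,\,e^{L_1}v)=\varepsilon\big(Y(gu,1)v\big)\qquad\text{for all }u,v.
\]
\end{lemma}
\begin{proof}
Using in turn \eqref{eq:inv} with $a=gu$, then \eqref{eq:creation}, then $L_{-1}^\dagger=L_1$, we get
\begin{align*}
 \big(\Omega,\,Y(gu,z)v\big)
 &=\big(Y(e^{zL_1}z^{-2L_0}u,\,z^{-1})\Omega,\,v\big)\\
 &=\big(e^{z^{-1}L_{-1}}e^{zL_1}z^{-2L_0}u,\,v\big)
 =\big(e^{zL_1}z^{-2L_0}u,\,e^{z^{-1}L_1}v\big).
\end{align*}
Both ends are Laurent polynomials in $z$. Set $z=1$.
\end{proof}

In the next statement $F$ may be any unitary VOA.

\begin{proposition}\label{pr:sub}
Let $F$ be a unitary VOA with involution $\theta$, scalar product $\<\cdot,\cdot\>$ and Virasoro modes $K_n$. Let $V\subset F$ be a $\theta$-stable vertex subalgebra with a conformal vector $\nu=\theta\nu$ of its own, whose modes satisfy $L_0=K_0|_V$ and $L_1V_1=0$. Then $V$ is a unitary VOA, with scalar product
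\begin{equation}\label{eq:product}
 (u,v)=\<Uu,Uv\>,\qquad U:=e^{K_1}e^{-L_1}.
\end{equation}
\end{proposition}
\begin{proof}
Since $V_n=V\cap F_n$, the algebra $V$ is a VOA, and its maps $Y$, $g$ and $\varepsilon$ are the restrictions of those of $F$. By Theorem \ref{th:li} it has an invariant Hermitian form $(\cdot,\cdot)$. Lemma \ref{lm:key}, applied to $V$ and to $F$, gives
\[
 (e^{L_1}u,\,e^{L_1}v)=\varepsilon\big(Y(gu,1)v\big)=\<e^{K_1}u,\,e^{K_1}v\>\qquad(u,v\in V).
\]
Replacing $u,v$ by $e^{-L_1}u,e^{-L_1}v$ yields \eqref{eq:product}. As $U$ is injective, $(\cdot,\cdot)$ is positive definite.
\end{proof}

\subsection{Proof of unitarity for \texorpdfstring{$c\geq2$}{c>=2}}

\begin{theorem}\label{th:main}
For every $c\geq2$, the vacuum representation of the $\cW_3$-algebra with central charge $c$ is unitary. It carries the structure of a simple unitary VOA.
\end{theorem}
\begin{proof}
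Let $F$ be the Fock space of Section \ref{u1}, and let $V\subset F$ be the vertex subalgebra generated by $\nu$ and $\omega$. It is spanned by the words in $L_n,W_n$ applied to $\Omega$ \cite[Proposition 3.9.3]{LL04}, so by Theorem \ref{th:fz} it is a representation of the $\cW_3$-algebra generated by $\Omega$. By \eqref{eq:creation},
\[
 L_n\Omega=0\quad(n\geq-1),\qquad W_n\Omega=0\quad(n\geq-2).
\]
Thus $\Omega$ is a vacuum vector, and $V_1=0$ by Lemma \ref{lm:span}. By \eqref{eq:same}, $\nu$ is a conformal vector of $V$ with $L_0=K_0|_V$. By \eqref{eq:real}, $V$ is $\theta$-stable and $\theta\nu=\nu$. Proposition \ref{pr:sub} now shows that $V$ is a unitary VOA, and in particular $L_n^\dagger=L_{-n}$. Moreover $g\omega=\omega$ by \eqref{eq:real}, and $L_1\omega=L_1W_{-3}\Omega=5W_{-2}\Omega=0$. Hence $W_n^\dagger=W_{-n}$ by \eqref{eq:adj}.

It remains to check that $V$ is irreducible. Let $M$ be a subrepresentation and $0\neq u\in M$. There is a word $A$ in $L_n,W_n$ with $0\neq(A\Omega,u)=\varepsilon(A^\dagger u)$. Since $A^\dagger u\in M$ and $M$ is graded, $\Omega\in M$ and $M=V$. So $V$ is the vacuum representation. It is simple as a VOA because every ideal is a subrepresentation.
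\end{proof}

\subsection{The scalar product in closed form}
The proof is complete, but the operator $U$ in \eqref{eq:product} is also easy to compute.

\begin{proposition}\label{pr:explicit}
On the polynomial ring $F$, the operator $U=e^{K_1}e^{-L_1}$ is the substitution
\[
 x_n\longmapsto x_n-2i\kappa(-1)^n,\qquad y_n\longmapsto y_n\qquad(n\geq1).
\]
\end{proposition}
\begin{proof}
The operator $K_1=\sum_{n\geq2}n\,(x_{n-1}\partial_{x_n}+y_{n-1}\partial_{y_n})$ and the operator $L_1=K_1-2i\kappa\,\partial_{x_1}$ are locally nilpotent derivations, so $U$ is a ring automorphism. Clearly $Uy_n=y_n$. We have $L_1^kx_n=K_1^kx_n$ for $k<n$, while $L_1^nx_n=-2i\kappa\,n!$ and $K_1^nx_n=0$. Therefore $e^{-L_1}x_n=e^{-K_1}x_n-2i\kappa(-1)^n$. Now apply $e^{K_1}$.
\end{proof}

For example, $U\nu=\frac12(x_1^2+y_1^2)+i\kappa x_2+2i\kappa x_1$ has squared Fock norm $1+2\kappa^2+4\kappa^2=c/2$, in agreement with $(L_{-2}\Omega,L_{-2}\Omega)=c/2$.

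\begin{remark}
Conjugation by $U$ sends $a_{[1],-n}$ to $a_{[1],-n}-2i\kappa(-1)^n$ for $n>0$ and fixes the other modes of the currents. This is exactly the automorphism $\tilde\varphi_{-\kappa,i\kappa}$ of \cite[Section 3.2]{CTW23}. So $UL_nU^{-1}$ and $UW_nU^{-1}$ are the modified operators of that paper, and $UV$ is the subspace they generate from $\Omega$. Formula \eqref{eq:product} therefore also recovers the more precise result of \cite{CTW23} that the Fock scalar product is invariant on this subspace.
\end{remark}

\begin{remark}
For $c>2$ the algebra $V$ is not a unitary subalgebra of $F$ in the sense of \cite[Proposition 5.23]{CKLW18}, since $K_1\nu=2i\kappa x_1\notin V$. The point of Proposition \ref{pr:sub} is that stability under $K_1$ is not required.
\end{remark}

\section{Outlook}\label{outlook}
We close with two comments on the scope of the argument.
\begin{itemize}
 \item Proposition \ref{pr:sub} uses nothing specific to $\cW_3$. It applies to any $\theta$-stable free field realization in a unitary VOA which preserves the grading and satisfies $L_1V_1=0$. For other principal $\cW$-algebras, suitable involutions are studied in \cite[Section 4]{KMP26}. The criterion of \cite{KMP26} has the advantage of requiring only a unitary module, rather than an embedding.
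 \item Lemma \ref{lm:key} rests on \eqref{eq:creation}, which is special to the vacuum. The results of \cite{CTW23} on nonzero lowest weights are obtained by separate arguments, which we have not revisited. In their classification for $2\leq c\leq98$, Theorem \ref{th:main} supplies the case $h=w=0$.
\end{itemize}

\end{document}
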